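\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Var{\mathrm{Var}}
\def\Err{\mathrm{Err}}
\def\UE{\mathrm{UE}}
\def\LOO{\mathrm{LOO}}
\def\MCB{\mathrm{MCB}}
\def\Pois{\mathrm{Pois}}
\def\pen{\mathrm{pen}}
\def\op{\mathrm{op}}
\def\cT{\mathcal{T}}
\def\cR{\mathcal{R}}
\def\cE{\mathcal{E}}

\title{Leave-One-Out Accuracy from $\log^2 n$ Refits: Optimal Test Error
Estimation for Poisson Means and Random-X Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hudson's unbiased estimator of test error for $n$ Poisson means reruns the
fitting algorithm up to $n$ times, as does leave-one-out cross-validation on $n$
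observations. The coupled bootstrap and $K$-fold cross-validation are cheaper,
but they estimate the error of a model trained on less data. We introduce a
multilevel estimator built from nested holdout sets of geometrically increasing
size. For every algorithm, its conditional mean given the data is exactly
Hudson's estimator, or exactly the leave-one-out error. For stable algorithms it
estimates the test error of the full-data fit at the root-$n$ rate from
$O(\log^2 n)$ refits. This covers convex penalized estimators of Poisson means,
nearest neighbor rules, and nonsmooth regularized regression in high dimensions.
We then prove that order $\log^2 n$ refits are necessary for any adaptive
black-box procedure. In the Poisson model this holds even if the algorithm is
known to be least squares with a convex penalty. In the random-X model we find
the minimax error, up to universal constants, for every budget of refits.
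\end{abstract}

\section{Introduction}

This paper asks how many times an algorithm must be rerun in order to estimate
its test error accurately. We begin in the Poisson means problem, with data
\begin{equation}
\label{eq:model}
Y_i \sim \Pois(\mu_i), \quad i=1,\dots,n, \quad \text{mutually independent},
\end{equation}
and an algorithm $g:\Z_+^n\to\R^n$ that estimates $\mu$. Loss is measured by a
Bregman divergence
$D_\phi(a,b)=\phi(a)-\phi(b)-\langle\nabla\phi(b),a-b\rangle$. We take either
$\phi(x)=\|x\|_2^2$, which gives squared loss, or
$\phi(x)=2\sum_i x_i(\log x_i-1)$, which gives Poisson deviance and requires
$g>0$. With $\tilde Y$ an independent copy of $Y$, the \emph{realized} and
\emph{expected} test errors are
\[
\Err_Y(g)=\E[D_\phi(\tilde Y,g(Y))\mid Y], \qquad \Err(g)=\E[\Err_Y(g)].
\]
The fit $g(Y)$ is taken as given, and each further run of the algorithm is called
a \emph{refit}. The letters $c,C$ denote positive universal constants whose
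values may change.

\subsection{Hudson's estimator versus the coupled bootstrap}

Write $\theta(y)=\nabla\phi(g(y))$, and let $e_i$ be the $i$th standard basis
vector. Hudson (1978) showed that $\mu_i\E[f(Y)]=\E[Y_if(Y-e_i)]$ whenever
$\E|f(Y)|<\infty$. It follows that
\begin{equation}
\label{eq:ue}
\UE(g)=D_\phi(Y,g(Y))+\langle\theta(Y),Y\rangle-\sum_{i=1}^nY_i\,\theta_i(Y-e_i)
\end{equation}
is unbiased for $\Err(g)$, subject only to integrability. Computing it takes one
refit for each nonzero count, which rules it out for an image of even modest
size.

To avoid this cost, Oliveira, Lei and Tibshirani (2022) introduced the Poisson
coupled bootstrap. It holds out each count with probability $p$, trains on the
rest, and averages over $B$ repetitions. The result is unbiased for the test
error at mean $(1-p)\mu$, and it converges to \eqref{eq:ue} when $B\to\infty$ and
then $p\to0$. Its Monte Carlo variance scales as $1/(Bp)$, so a small bias must
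be paid for with many refits. This leaves open whether a few refits can give both
the original target and the accuracy of \eqref{eq:ue}.

\subsection{Random-X prediction}
\label{sec:random_x}

The same question arises in random-X prediction, a setting that Oliveira et al.\
left for future work. Let $Z_1,\dots,Z_N$ be i.i.d.\ from a distribution $P$, and
write $Pf=\int f\,dP$. An algorithm maps a data set to a fitted model, which we
identify with its loss function. Let $\ell$ be the loss function of the model fit
to all the data, and $\ell_{-T}$ that of the model fit after deleting the
observations indexed by $T$. The algorithm need not be symmetric; the retained
observations keep their order. The realized test error and its leave-one-out
estimate are
\[
\Err_Z=P\ell, \qquad \LOO=\frac1N\sum_{a=1}^N\ell_{-\{a\}}(Z_a).
\]

Hudson's estimator is a special case. Let $m=\sum_i\mu_i>0$ and $N=\sum_iY_i$.
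List the individual counts in random order as labels
$Z_1,\dots,Z_N\in\{1,\dots,n\}$, where label $i$ occurs $Y_i$ times. Given $N$,
the labels are i.i.d.\ from $P=\mu/m$. Setting
\begin{equation}
\label{eq:reduction}
\ell_{-T}(i)=\theta_i\Big(Y-\sum_{a\in T}e_{Z_a}\Big)
\qquad\text{gives}\qquad
N\cdot\LOO=\sum_{i=1}^nY_i\,\theta_i(Y-e_i).
\end{equation}
One construction will therefore serve both problems.

\subsection{Summary of contributions}

\begin{itemize}
\item Section \ref{sec:estimator} defines the multilevel estimator. Its
conditional mean is $\LOO$, or $\UE(g)$, for every algorithm and every budget
$B\geq1$.

\item Section \ref{sec:accuracy} bounds its error. If deleting $k$ observations
changes the loss by $O(\sqrt{k/N})$ in $L^2$, then $O(\log^2N)$ refits give the
root-$N$ rate. We verify this condition for several standard families.

\item Section \ref{sec:optimality} proves optimality among all adaptive black-box
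procedures. In the random-X model, under the same condition, the minimax squared
error with $B$ refits has order
\[
\frac1N\Big\{1+(B+1)\big(N^{1/(2B+2)}-1\big)^2\Big\}.
\]
In the Poisson model, for convex penalized least squares, it has order
$n(1+\log^2n/B)$ when $B\geq\log_2n$. (Poisson test error is a sum over $n$
coordinates, so order $n$ is the parametric rate.)

\item Section \ref{sec:discussion} discusses the scope of the results and some
open questions.
\end{itemize}

\subsection{Related work}

The coupled bootstrap was first developed for Gaussian data (Oliveira et al.,
2024), and is closely related to data fission and thinning (Leiner et al., 2025;
Neufeld et al., 2024). For Gaussian data and a Lipschitz algorithm, a constant
number of refits approximates Stein's unbiased estimator to parametric accuracy.
This can be done by finite differences (Ramani et al., 2008) or by antithetic
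randomization (Liu et al., 2024; Chattopadhyay et al., 2026). Both methods use
arbitrarily small perturbations, which counts do not admit. Fast approximations
to Hudson's estimator in imaging replace $g_i(Y-e_i)$ by a Taylor expansion
(Le Montagner et al., 2014), and so give up exact unbiasedness.

Fast leave-one-out methods generally use the internal structure of the algorithm.
Examples are Newton and infinitesimal jackknife approximations (Giordano et al.,
2019; Rahnama Rad and Maleki, 2020), their randomized versions (Nobel et al.,
2024), and the tree method of Joulani et al.\ (2015), which has logarithmic
overhead for learners that can be updated incrementally. Burman (1989) corrects
the leading bias of $K$-fold cross-validation, and Magnusson et al.\ (2020)
subsample leave-one-out terms using a control variate. Our estimator uses only
ordinary refits on subsamples.

Two ingredients of the construction are borrowed. Telescoping across levels comes
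from multilevel Monte Carlo (Heinrich, 2001; Giles, 2008). The martingale
structure of nested training sets appears in progressive validation (Blum et al.,
1999). The accuracy of $\LOO$ itself under stability is classical (Rogers and
Wagner, 1978; Devroye and Wagner, 1979); see Kale et al.\ (2011), Bayle et al.\
(2020) and Feldman et al.\ (2026) for later developments.

Lower bounds for error estimation have been proved for unrestricted algorithms
(Gastpar et al., 2024; Luo and Barber, 2024; Feldman et al., 2026) and for
$K$-fold cross-validation (Nachum et al., 2026). Ours concern algorithms whose
error can be estimated at the parametric rate, and they determine how many refits
this takes. We know of no earlier result of this kind.

\section{Multilevel estimator}
\label{sec:estimator}

\subsection{Proposed estimator}

A \emph{schedule} is a sequence of integers $0=k_0<k_1<\dots<k_J\leq N$. Draw a
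uniform permutation of $\{1,\dots,N\}$, independently of the data, and let $T_j$
consist of its first $k_j$ entries. Put
\[
V_j=T_j\setminus T_{j-1}, \qquad f_j=\ell_{-T_j}\quad(1\leq j\leq J),
\qquad f_{J+1}=0.
\]
One \emph{sweep} computes
\begin{equation}
\label{eq:sweep}
W=\sum_{j=1}^J\frac1{|V_j|}\sum_{a\in V_j}\big(f_j(Z_a)-f_{j+1}(Z_a)\big),
\end{equation}
at a cost of $J$ refits. Let $\bar W_r$ be the average of $r$ sweeps with
independent permutations. Our default is the \emph{dyadic} schedule $k_j=2^j-1$,
with $J=\lfloor\log_2(N+1)\rfloor$.

The last term in \eqref{eq:sweep} is an ordinary holdout estimate. Each earlier
term compares two consecutive fits on observations that neither has seen. Few
such observations are available when $j$ is small, but the two fits are then
close, so few are needed.

In the Poisson model, fix a budget $B\geq1$. Apply \eqref{eq:sweep} to the
functions in \eqref{eq:reduction}, with
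\[
k_j=2^j-1, \qquad J=\min\{B,\lfloor\log_2(N+1)\rfloor\}, \qquad
r=\lfloor B/J\rfloor.
\]
The \emph{multilevel coupled bootstrap} estimator is
\begin{equation}
\label{eq:mcb}
\MCB_B(g)=D_\phi(Y,g(Y))+\langle\theta(Y),Y\rangle-N\bar W_r,
\end{equation}
where the last term is zero if $N=0$. It makes at most $B$ refits, all on count
vectors, and has no noise parameter to choose.

\subsection{Unbiasedness for the original target}

\begin{proposition}
\label{prop:unbiased}
For every algorithm and every schedule with $k_1=1$, we have
$\E[W\mid Z_1,\dots,Z_N]=\LOO$. In the Poisson model, for every $g$ and $B\geq1$,
\[
\E[\MCB_B(g)\mid Y]=\UE(g).
\]
If $\phi(g(Y))$, $\langle\theta(Y),g(Y)\rangle$ and each $\theta_i(Y)$ are
integrable, then $\E[\MCB_B(g)]=\Err(g)$.
\end{proposition}

\begin{proof}
Condition on the data. Let $L_k$ be the average of $\ell_{-T}(Z_a)$ over all sets
$T$ of size $k$ and all $a\in T$. For $j\leq l\leq J$, the set $T_l$ is uniform,
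and given $T_l$ the set $V_j$ is a uniform subset of it. Hence the average of
$f_l$ over $V_j$ has mean $L_{k_l}$, and the mean of $W$ is
\[
\sum_{j<J}(L_{k_j}-L_{k_{j+1}})+L_{k_J}=L_1=\LOO.
\]
The Poisson claims follow from \eqref{eq:reduction} and Hudson's identity.
Integrability of $N\bar W_r$ is checked in Appendix \ref{app:integrable}.
\end{proof}

The sweeps are i.i.d.\ given the data. So when $r\geq2$, their sample variance
divided by $r$ is unbiased for the Monte Carlo variance of $\bar W_r$, whatever
the algorithm.

\section{Accuracy}
\label{sec:accuracy}

\subsection{A general bound}

In the setting of Section \ref{sec:random_x}, assume that all losses are square
integrable, and define
\[
\sigma^2=\E\big[P(\ell-P\ell)^2\big], \qquad
\beta(k)^2=\max_{|T|\leq k}\E\big[P(\ell_{-T}-\ell)^2\big].
\]
Thus $\beta(k)$ measures the effect of deleting $k$ observations on the loss at a
fresh test point. No condition is placed on training losses, so interpolating
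algorithms are allowed.

\begin{theorem}
\label{thm:general}
For every algorithm and every schedule,
\begin{equation}
\label{eq:delta}
\E(W-\Err_Z)^2\leq\Delta:=2\beta(k_1)^2
+8\sum_{j=1}^{J-1}\frac{\beta(k_{j+1})^2}{k_j-k_{j-1}}
+\frac{2(\sigma+\beta(k_J))^2}{k_J-k_{J-1}}.
\end{equation}
If $k_1=1$, then moreover
\begin{equation}
\label{eq:average}
\E(\bar W_r-\LOO)^2\leq\frac\Delta r, \qquad
\E(\bar W_r-\Err_Z)^2\leq\Big(\frac{\sigma}{\sqrt N}+4\beta(2)\Big)^2
+\frac\Delta r.
\end{equation}
\end{theorem}

\begin{proof}
Condition on the permutation and let $d_j=f_j-f_{j+1}$. Since
$\sum_jPd_j=Pf_1$,
\[
W=Pf_1+\sum_{j=1}^J\eta_j, \qquad
\eta_j=\frac1{|V_j|}\sum_{a\in V_j}\big(d_j(Z_a)-Pd_j\big).
\]
The observations outside $T_j$ determine $d_j$ and every $\eta_l$ with $l>j$.
Given those observations, the ones in $V_j$ are i.i.d.\ from $P$. So the $\eta_j$
are orthogonal, and $\E\eta_j^2=\E[P(d_j-Pd_j)^2]/|V_j|$. By the triangle
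inequality, the numerator is at most $4\beta(k_{j+1})^2$ for $j<J$, and at most
$(\sigma+\beta(k_J))^2$ for $j=J$. Also $\E(Pf_1-P\ell)^2\leq\beta(k_1)^2$. This
proves \eqref{eq:delta}.

Now let $k_1=1$. By Proposition \ref{prop:unbiased}, and because $\Err_Z$ is
determined by the data,
\[
r\,\E(\bar W_r-\LOO)^2=\E[\Var(W\mid Z_1,\dots,Z_N)]\leq\E(W-\Err_Z)^2.
\]
For the same reasons $\bar W_r-\LOO$ is orthogonal to $\LOO-\Err_Z$. We bound the
latter by the argument of Rogers and Wagner (1978). For $a\neq b$, put
\[
\xi_a=\ell_{-\{a\}}(Z_a)-P\ell_{-\{a\}}, \qquad
\xi_a^b=\ell_{-\{a,b\}}(Z_a)-P\ell_{-\{a,b\}}.
\]
Both have mean zero given all observations except $Z_a$, and $\xi_a^b$ does not
involve $Z_b$. Therefore
\[
\E[\xi_a\xi_b]=\E[(\xi_a-\xi_a^b)(\xi_b-\xi_b^a)]\leq4\beta(2)^2,
\qquad \E\xi_a^2\leq(\sigma+\beta(1))^2.
\]
Finally, $\LOO-\Err_Z$ differs from $N^{-1}\sum_a\xi_a$ by a term of $L^2$ norm
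at most $\beta(1)$. Its own $L^2$ norm is thus at most
$(\sigma+\beta(1))/\sqrt N+2\beta(2)+\beta(1)\leq\sigma/\sqrt N+4\beta(2)$.
\end{proof}

It matters that all levels of a sweep share one chain of fits. The random
quantities $Pd_j$ may be far larger than $N^{-1/2}$, but they telescope exactly.
They would not do so if the levels were sampled independently, as is usual in
multilevel Monte Carlo.

\subsection{Stable learning algorithms}

Our main condition is
\begin{equation}
\label{eq:stable}
\beta(k)\leq\gamma\sqrt{k/N}, \qquad k=1,\dots,N.
\end{equation}
Under it, every level of the dyadic schedule contributes $O(1/N)$ to
\eqref{eq:delta}. Substituting $k_j-k_{j-1}=2^{j-1}$ and $2^{J-1}>N/4$ gives the
following.

\begin{corollary}
\label{cor:dyadic}
Under \eqref{eq:stable}, the dyadic schedule satisfies
\[
\E(\bar W_r-\LOO)^2\leq\frac{16\sigma^2+32J\gamma^2}{rN}, \qquad
\E(\bar W_r-\Err_Z)^2\leq\frac{(\sigma+6\gamma)^2}{N}
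+\frac{16\sigma^2+32J\gamma^2}{rN}.
\]
\end{corollary}

For bounded $\sigma$ and $\gamma$, a single sweep has error
$O(\sqrt{\log N/N})$. Taking $r=J$ gives error $O(N^{-1/2})$ from $J^2$ refits.
If $r/J\to\infty$, then $\sqrt N(\bar W_r-\LOO)\to0$ in $L^2$, so any central
limit theorem for $\LOO$ on the root-$N$ scale also holds for $\bar W_r$.

The next proposition, proved in Appendix \ref{app:examples}, gives two examples.

\begin{proposition}
\label{prop:examples}
Let $Z_a=(x_a,y_a)$.
\begin{enumerate}
\item[(a)] Suppose that the prediction at a point depends only on its $K\leq N$
nearest neighbors, that distance ties have probability zero, and that the loss
lies in $[0,1]$. Then \eqref{eq:stable} holds with $\gamma^2=K$.

\item[(b)] Suppose that the algorithm minimizes
$\sum_a\rho(y_a,\langle x_a,w\rangle)+\pen(w)$, with the sum over the retained
observations. Let $\rho$ be convex and $1$-Lipschitz in its second argument, let
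$\pen$ be closed, proper and $\lambda$-strongly convex, and let the test loss be
$1$-Lipschitz in the prediction. Then \eqref{eq:stable} holds with
$\gamma^2=N\|\Sigma\|_\op\,\E\|X\|_\op^2/\lambda^2$, where $X$ is the design
matrix and $\Sigma=\E[x_1x_1^{\mathsf T}]$.
\end{enumerate}
\end{proposition}

In the usual proportional regime the dimension is $O(N)$, the vectors
$\sqrt Nx_a$ are uniformly sub-Gaussian, and $\lambda$ is fixed. Then
$\gamma=O(1)$ in (b). This includes logistic, Huber, hinge and quantile losses
with a ridge or elastic net penalty.

\subsection{Poisson means}

Write $\|v\|_\mu^2=\sum_i\mu_iv_i^2$. In the Poisson model the role of
\eqref{eq:stable} is played by a Lipschitz condition on the lattice:
\begin{equation}
\label{eq:lipschitz}
\|\theta(y)-\theta(y')\|_\mu\leq L\|y-y'\|_2 \quad\text{for all }y,y'\in\Z_+^n.
\end{equation}

\begin{theorem}
\label{thm:poisson}
Suppose that $m\geq1$, $\|\mu\|_\infty\leq A$, $\|\theta(0)\|_\mu\leq L\sqrt m$,
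and that \eqref{eq:lipschitz} holds. Then for every $B\geq1$,
\[
\E\big(\MCB_B(g)-\Err_Y(g)\big)^2\leq2\Var[\phi(Y)]
+CL^2(1+A)\,m\Big\{1+\frac{\log^2(em)}{B}+\frac{m}{2^B}\Big\}.
\]
\end{theorem}

The proof is in Appendix \ref{app:poisson}. For both losses, each summand of
$\phi(Y)$ is at most $2Y_i^2$ in absolute value. Hence $\Var[\phi(Y)]=O(m)$ for
bounded $A$, and $B\asymp\log^2m$ refits give squared error $O(m)$. Condition
\eqref{eq:lipschitz} is automatic for convex penalized estimators, as we show in
Appendix \ref{app:examples}.

\begin{proposition}
\label{prop:convex}
Let $\pen$ be any closed proper convex function on $\R^n$.
\begin{enumerate}
\item[(a)] Under squared loss, the estimator
\begin{equation}
\label{eq:prox}
g(y)=\mathop{\mathrm{argmin}}_v\ \tfrac12\|y-v\|_2^2+\pen(v)
\end{equation}
satisfies \eqref{eq:lipschitz} with $L^2=4\|\mu\|_\infty$.

\item[(b)] Under deviance loss, let $g(y)=\exp(\eta(y))$, where $\eta(y)$
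minimizes $\sum_i(e^{\eta_i}-y_i\eta_i)+\pen(\eta)$ subject to
$a\leq e^{\eta_i}\leq b$ for all $i$. Assume that this problem is feasible, with
$0<a<b\leq\infty$. Then \eqref{eq:lipschitz} holds with
$L^2=4(\|\mu\|_\infty/a)\min\{1/a,\log(b/a)\}$.
\end{enumerate}
\end{proposition}

The penalty need not be smooth or strongly convex. With a floor on the fitted
means, part (b) covers Poisson lasso regression with any fixed design, as well as
total variation denoising and P-splines on the log scale.

\section{Optimality}
\label{sec:optimality}

A \emph{procedure with $B$ refits} sees the data and the full-data fit. It may
run the algorithm on $B$ further inputs, chosen adaptively and at random, and it
then reports an estimate. The inputs need not be subsamples, the estimate need
not be unbiased, and all other computation is free. The procedure knows the class
to which the algorithm belongs, but has no other description of it.

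\subsection{Random-X prediction}

Here an input is any finite data set, and each fitted loss function may be
evaluated at any finite number of points. For $1/2\leq\alpha\leq1$, define
\[
\cR_\alpha(N,B)=\inf_{\hat E}\ \sup\ \E(\hat E-\Err_Z)^2.
\]
The infimum is over procedures with $B$ refits. The supremum is over
distributions on $[0,1]$ and deterministic algorithms such that $\sigma\leq1$ and
$\beta(k)\leq(k/N)^\alpha$ for all $k$. The upper bounds below hold on any sample
space.

\begin{theorem}
\label{thm:minimax_iid}
\begin{enumerate}
\item[(a)] For all $N\geq2$ and $B\geq1$, with universal implied constants,
\[
\cR_{1/2}(N,B)\asymp\frac1N\Big\{1+(B+1)\big(N^{1/(2B+2)}-1\big)^2\Big\}.
\]
In particular, squared error $O(1/N)$ is attainable if and only if
$B\gtrsim\log^2N$.

\item[(b)] For fixed $\alpha\in(1/2,1]$, a budget of $O(\log\log N)$ gives
$\cR_\alpha(N,B)=O(1/N)$. If $B\leq c\log\log N$ and $N$ is large, then
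$\cR_\alpha(N,B)\geq c(\log N)/N$.
\end{enumerate}
All upper bounds are attained by $\bar W_r$ with a suitable schedule.
\end{theorem}

The proof is in Appendix \ref{app:minimax_iid}.

\subsection{Poisson means}

Here an input is any $y\in\Z_+^n$, and a refit returns the whole vector $g(y)$.
Under squared loss, define
\[
\cR_{\Pois}(n,B)=\inf_{\hat E}\ \sup_{\mu,g}\ \E\big(\hat E-\Err_Y(g)\big)^2.
\]
The supremum is over $\mu\in[1,9]^n$ and nonnegative algorithms of the form
\eqref{eq:prox} with $\|g(0)\|_\infty\leq1$.

\begin{theorem}
\label{thm:minimax_pois}
For all sufficiently large $n$ and all $B\geq\log_2n$,
\[
c\,n\Big(1+\frac{\log^2n}B\Big)\leq\cR_{\Pois}(n,B)
\leq C\,n\Big(1+\frac{\log^2n}B\Big).
\]
The upper bound is attained by $\MCB_B$. The lower bound holds for every
$B\geq1$.
\end{theorem}

The proof is in Appendix \ref{app:minimax_pois}. The lower bound does not follow
from Theorem \ref{thm:minimax_iid}, because the procedure now sees the fit at
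every possible test location and can add counts wherever it likes.

\subsection{Discussion of the optimality results}

The source of the squared logarithm is the same in both models. A stable
algorithm can change its behavior at each of about $\log N$ scales of deletion.
The change at scale $t$ has size $\sqrt{t/N}$, and it can be seen only by refits
that hold out fewer than $t$ points. One such refit measures it with squared
error at least of order $1/N$. Giving $B_t$ refits to scale $t$ therefore leaves
squared error of order $\sum_t1/(NB_t)$, which is at least of order
$\log^2N/(NB)$.

Using many holdout sizes is essential. Suppose that $B\leq N$ and that all refits
delete the same number of observations. This is so for $K$-fold cross-validation
with equal folds and for Monte Carlo cross-validation, whatever correction is
applied afterwards. We show in Appendix \ref{app:minimax_iid} that the worst-case
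squared error for $\alpha=1/2$ is then at least $c(NB)^{-1/2}$. Such methods need
order $N$ refits to reach the parametric rate. For a fixed budget $B$ they cannot
improve on $N^{-1/2}$, while the optimal order is $N^{-B/(B+1)}$.

\section{Discussion}
\label{sec:discussion}

The bias of the coupled bootstrap and of $K$-fold cross-validation can be removed
exactly, for any algorithm. For stable algorithms, doing so while keeping the
root-$n$ rate costs order $\log^2n$ refits, and no black-box method reaches that
rate with a smaller order.

The results have limits. The variance bounds need stability, and the bound in
Theorem \ref{thm:poisson} is intended for bounded means. Proposition
\ref{prop:convex} does not cover the Poisson likelihood with a total variation
penalty on the mean scale, although Proposition \ref{prop:unbiased} does. The
lower bounds are worst-case statements about black boxes. They do not exclude
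shortcuts for a known algorithm such as ridge regression, and Theorem
\ref{thm:minimax_pois} does not address algorithms that can be called on
noninteger inputs. We have not studied the constants empirically.

One natural next step is a high-probability bound that is uniform over a large
tuning grid. Another is a rule for choosing the schedule from the data, so as to
adapt to the exponent $\alpha$.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Bayle, P., Bayle, A., Janson, L. and Mackey, L. (2020). Cross-validation
confidence intervals for test error. \emph{NeurIPS}.
\item Blum, A., Kalai, A. and Langford, J. (1999). Beating the hold-out: bounds
for $K$-fold and progressive cross-validation. \emph{COLT}.
\item Burman, P. (1989). A comparative study of ordinary cross-validation,
$v$-fold cross-validation and the repeated learning-testing methods.
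\emph{Biometrika} 76.
\item Chattopadhyay, S., Liu, S. and Panigrahi, S. (2026). On the optimality of
antithetic randomization for cross-validation. arXiv:2608.08089.
\item Devroye, L. and Wagner, T. (1979). Distribution-free inequalities for the
deleted and holdout error estimates. \emph{IEEE Trans.\ Inform.\ Theory} 25.
\item Feldman, V., Kale, S., Raman, V., Talwar, K. and Tewari, A. (2026). A
unified framework for probability estimation of data-dependent events.
arXiv:2610.41244.
\item Gastpar, M., Nachum, I., Shafer, J. and Weinberger, T. (2024). Fantastic
generalization measures are nowhere to be found. \emph{ICLR}.
\item Giles, M. (2008). Multilevel Monte Carlo path simulation.
\emph{Oper.\ Res.} 56.
\item Giordano, R., Stephenson, W., Liu, R., Jordan, M. and Broderick, T. (2019).
A Swiss army infinitesimal jackknife. \emph{AISTATS}.
\item Heinrich, S. (2001). Multilevel Monte Carlo methods. In \emph{Large-Scale
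Scientific Computing}. Springer.
\item Hudson, H. M. (1978). A natural identity for exponential families with
applications in multiparameter estimation. \emph{Ann.\ Statist.} 6.
\item Joulani, P., Gy\"orgy, A. and Szepesv\'ari, C. (2015). Fast
cross-validation for incremental learning. \emph{IJCAI}.
\item Kale, S., Kumar, R. and Vassilvitskii, S. (2011). Cross-validation and
mean-square stability. \emph{Innovations in Computer Science}.
\item Leiner, J., Duan, B., Wasserman, L. and Ramdas, A. (2025). Data fission:
splitting a single data point. \emph{J.\ Amer.\ Statist.\ Assoc.} 120.
\item Le Montagner, Y., Angelini, E. and Olivo-Marin, J.-C. (2014). An unbiased
risk estimator for image denoising in the presence of mixed Poisson--Gaussian
noise. \emph{IEEE Trans.\ Image Process.} 23.
\item Liu, S., Panigrahi, S. and Soloff, J. (2024). Cross-validation with
antithetic Gaussian randomization. arXiv:2412.14423.
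\item Luo, Y. and Barber, R. F. (2024). The limits of assumption-free tests for
algorithm performance. arXiv:2402.07388.
\item Magnusson, M., Andersen, M., Jonasson, J. and Vehtari, A. (2020).
Leave-one-out cross-validation for Bayesian model comparison in large data.
\emph{AISTATS}.
\item Nachum, I., Urbanke, R. and Weinberger, T. (2026). Minimax limits of
$k$-fold cross-validation via majority. arXiv:2605.25859.
\item Neufeld, A., Dharamshi, A., Gao, L. and Witten, D. (2024). Data thinning
for convolution-closed distributions. \emph{J.\ Mach.\ Learn.\ Res.} 25.
\item Nobel, P., LeJeune, D. and Cand\`es, E. (2024). RandALO: out-of-sample risk
estimation in no time flat. arXiv:2409.09781.
\item Oliveira, N., Lei, J. and Tibshirani, R. J. (2022). Unbiased test error
estimation in the Poisson means problem via coupled bootstrap techniques.
arXiv:2212.01943.
\item Oliveira, N., Lei, J. and Tibshirani, R. J. (2024). Unbiased risk
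estimation in the normal means problem via coupled bootstrap techniques.
\emph{Electron.\ J.\ Stat.} 18.
\item Rahnama Rad, K. and Maleki, A. (2020). A scalable estimate of the
out-of-sample prediction error via approximate leave-one-out cross-validation.
\emph{J.\ R.\ Stat.\ Soc.\ B} 82.
\item Ramani, S., Blu, T. and Unser, M. (2008). Monte-Carlo SURE: a black-box
optimization of regularization parameters for general denoising algorithms.
\emph{IEEE Trans.\ Image Process.} 17.
\item Rogers, W. and Wagner, T. (1978). A finite sample distribution-free
performance bound for local discrimination rules. \emph{Ann.\ Statist.} 6.
\item Taylor, A., Hendrickx, J. and Glineur, F. (2017). Smooth strongly convex
interpolation and exact worst-case performance of first-order methods.
\emph{Math.\ Program.} 161.
\end{list}}

\appendix

\section{Proofs for Sections \ref{sec:estimator} and \ref{sec:accuracy}}

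\subsection{Integrability in Proposition \ref{prop:unbiased}}
\label{app:integrable}

Let $h_s=\E[\sum_i(\mu_i/m)|\theta_i(Y)|\mid N=s]$. Each fit in a sweep is
trained on a different number $s<N$ of counts, and it enters at most two held-out
averages. Hence $\E[|\bar W_r|\mid N]\leq2\sum_{s<N}h_s$. Since
$\E[N1\{N>s\}]=m\P(N\geq s)\leq me^m\P(N=s)$, we get
$\E|N\bar W_r|\leq2me^m\E h_N<\infty$. The remaining part of \eqref{eq:mcb} equals
$\phi(Y)-\phi(g(Y))+\langle\theta(Y),g(Y)\rangle$, which is integrable by
assumption.

\subsection{Proofs of Propositions \ref{prop:examples} and \ref{prop:convex}}
\label{app:examples}

In Proposition \ref{prop:examples}(a), the prediction changes only if one of the
$K$ nearest neighbors is deleted. By exchangeability this has probability at most
$Kk/N$.

In part (b), let $v$ be the difference between the minimizers with and without
$T$, where $|T|\leq k$. Each objective exceeds its minimum by at least
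$\lambda\|v\|_2^2/2$ at the other minimizer. Adding the two inequalities gives
\[
\lambda\|v\|_2^2\leq\sum_{a\in T}|\langle x_a,v\rangle|
\leq\sqrt k\,\|X\|_\op\|v\|_2.
\]
Hence
$P(\ell_{-T}-\ell)^2\leq v^{\mathsf T}\Sigma v
\leq k\|\Sigma\|_\op\|X\|_\op^2/\lambda^2$.

In Proposition \ref{prop:convex}(a), the proximal map $g$ is nonexpansive and
$\theta=2g$.

In part (b), write $\eta=\eta(y)$ and $\eta'=\eta(y')$. The vector $y-e^\eta$ is
a subgradient at $\eta$ of the penalty plus the indicator of the constraint set.
Monotonicity of subgradients gives
\[
a\|\eta-\eta'\|_2^2\leq\langle e^\eta-e^{\eta'},\eta-\eta'\rangle
\leq\langle y-y',\eta-\eta'\rangle.
\]
The right side is at most $\|y-y'\|_2\|\eta-\eta'\|_2$. It is also at most
$\|y-y'\|_1\log(b/a)$, and $\|y-y'\|_1\leq\|y-y'\|_2^2$ for integer vectors.
Since $\theta=2\eta$, the claim follows.

\subsection{Proof of Theorem \ref{thm:poisson}}
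\label{app:poisson}

Use the representation \eqref{eq:reduction}, in which
$P\ell=\langle\mu,\theta(Y)\rangle/m$. Expanding the divergence gives
\begin{equation}
\label{eq:decomp}
\MCB_B(g)-\Err_Y(g)=\{\phi(Y)-\E\phi(Y)\}-N(\bar W_r-P\ell)-(N-m)P\ell.
\end{equation}
Condition on $N$ and put $\nu=N/m$. The count vector $\omega$ of any $k\leq N$
labels is multinomial, so
\[
\E\|\omega\|_2^2=k+k(k-1)\|\mu\|_2^2/m^2\leq k(1+A\nu).
\]
By \eqref{eq:lipschitz}, condition \eqref{eq:stable} holds with
$\gamma^2=L^2\nu(1+A\nu)$. Comparing with the fit $\theta(0)$, obtained by
deleting all counts, shows that $\E[P(\ell^2)\mid N]\leq(L+\gamma)^2$. This
bounds both $\sigma^2$ and $\E[(P\ell)^2\mid N]$.

For $N\geq1$, the schedule in \eqref{eq:mcb} has $2^{-J}\leq2^{-B}+2/N$ and
$J/r\leq2J^2/B$. Theorem \ref{thm:general} therefore yields
\[
\E[N^2(\bar W_r-P\ell)^2\mid N]\leq C(L+\gamma)^2
\Big\{N+\frac{N\log^2(N+1)}B+\frac{N^2}{2^B}\Big\},
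\]
and the left side is zero when $N=0$. Now
$(L+\gamma)^2\leq CL^2(1+A)(1+\nu)^2$ and $\log(N+1)\leq(1+\nu)\log(em)$. Since
$m\geq1$, each fixed moment of $\nu$ is bounded by a constant, and
$\E(N-m)^4\leq4m^2$. Taking expectations bounds the second term of
\eqref{eq:decomp} as required. By Cauchy--Schwarz, the third term has second
moment at most $CL^2(1+A)m$. \qed

\section{Proof of Theorem \ref{thm:minimax_iid}}
\label{app:minimax_iid}

Let $Q=N^{1/(B+1)}$. If $Q\geq4$, the expression in braces in part (a) has order
$BQ$. If $Q<4$, it has order $1+\log^2N/B$, because $2^x-1\asymp x$ on $[0,1]$.

\subsection{Upper bounds}

Let $\alpha=1/2$ and $Q\geq4$. Use one sweep with $k_j=\lceil Q^j\rceil$ for
$j=1,\dots,B$. Then $k_j\leq2Q^j$ and $k_j-k_{j-1}\geq Q^j/2$, so
\eqref{eq:delta} gives $\Delta\leq32BQ/N$.

If $Q<4$, use $k_j=4^{j-1}$ with $J=\max\{1,\lfloor\log_4N\rfloor\}$. Then
$J\leq B$, $k_J\geq N/16$ and $\Delta\leq CJ/N$. With $r=\lfloor B/J\rfloor$,
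\eqref{eq:average} gives squared error at most $C(1+J^2/B)/N$.

Let $\alpha>1/2$ and $h=\lfloor\log_2N\rfloor$. Define $a_0=0$ and
\[
a_{i+1}=\min\{h,\lfloor(\alpha+1/2)a_i\rfloor+1\},
\]
stopping on reaching $h$. This takes $O(\log\log N)$ steps. Use one sweep whose
schedule consists of the numbers $2^{h-a_i}$. The first and last terms of
\eqref{eq:delta} are $O(1/N)$. The middle terms are at most
$C2^{-(\alpha-1/2)a_i}/N$. The $a_i$ are distinct integers, so these also sum to
$O(1/N)$.

\subsection{A general lower bound}

Here and in Appendix \ref{app:minimax_pois}, let
\[
\chi(x)=\min\{1,(2-|x|)_+\}.
\]
This function is $1$-Lipschitz, equals one on $[-1,1]$, and vanishes outside
$(-2,2)$. A \emph{level} is one of the integers $1,2,4,\dots$.

\begin{lemma}
\label{lem:lower}
Fix $q\in[1,N]$. Let $v_t=(q/N)(N/t)^{2\alpha}$, and let $\cT$ be the set of
levels $t\leq N$ with $v_t\leq2$. For
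$\kappa_1,\dots,\kappa_B\in\{0,\dots,N\}$, put
\[
M_t=\sum_{b=1}^B\kappa_b1\{\kappa_b<t\}, \qquad
V=\frac qN\sum_{t\in\cT}\frac1{1+v_t\min\{N,M_t\}}.
\]
Consider a procedure with $B$ refits, and let $\kappa_b$ be the number of sample
points absent from its $b$th input. Suppose that $V\geq V_0$ in every run on a
sample of distinct points. Then its worst-case squared error over the class
defining $\cR_\alpha$ is at least $cV_0$.
\end{lemma}

\begin{proof}
We draw the distribution and the algorithm at random. Let $\Omega$ consist of
$K=10N^3$ independent uniform points of $[0,1]$, and let $P$ be uniform on
$\Omega$. For $t\in\cT$ and $z\in\Omega$, let $X_t(z)=\vartheta_t+\xi_t(z)$,
where $\vartheta_t\sim N(0,v_t)$ and $\xi_t(z)\sim N(0,1)$ are all independent.
For a data set $S$, put $\kappa(S)=(N-|S\cap\Omega|)_+$, counting distinct
points. The algorithm returns the loss function
\[
z\mapsto\frac{1\{z\in\Omega\setminus S\}}{100}
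\sum_{t\in\cT}\psi_t(\kappa(S))X_t(z),
\qquad \psi_t(x)=(t/N)^\alpha\chi(2x/t).
\]

\emph{Membership in the class.} Since $\sum_tv_t\leq4$, Markov's inequality gives
$\max_t|\vartheta_t|\leq10$ with probability at least $0.96$. Chebyshev's
inequality gives $\max_tP(\xi_t^2)\leq4$ with probability at least $0.99$. So
with probability at least $0.95$, every $X_t$ has $L^2(P)$ norm at most $12$. Fix
such a draw. We have $\sum_t\psi_t(0)\leq4$, and hence $\sigma\leq0.48$.

On $[0,\infty)$ the function $\psi_t$ varies only in $[t/2,t]$, where its slope
has magnitude at most $2x^{\alpha-1}N^{-\alpha}$. These intervals have disjoint
interiors. For $0\leq x\leq x'\leq x+k$ it follows that
\[
\sum_t|\psi_t(x')-\psi_t(x)|\leq\frac2\alpha(k/N)^\alpha\leq4(k/N)^\alpha.
\]
Deleting $k\geq1$ observations raises $\kappa(S)$ by at most $k$. Off the sample,
the loss therefore changes by at most $0.48(k/N)^\alpha$ in $L^2$. The sample
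points contribute at most $0.48^2N/K\leq(0.48/N)^2$ to the expected squared
change. Thus $\beta(k)\leq(k/N)^\alpha$.

\emph{What the procedure sees.} Return to the full prior. The sample points are
distinct with probability at least $0.95$; condition on such a sample. Run the
procedure against a simulator that treats every point outside the sample as lying
outside $\Omega$. The finitely many points that the procedure names are then
independent of the unsampled points of $\Omega$, and almost surely avoid them. So
the simulation is exact.

Consequently the full-data fit reveals only zeros. The $b$th refit has
$\kappa(S)=\kappa_b$. It reveals at most the values $X_t(z)$ with $t>\kappa_b$
and $z$ among the $\kappa_b$ omitted sample points. Give all these values to the
procedure. It then has at most $\min\{N,M_t\}$ observations of $\vartheta_t$,
each with unit noise variance. Adaptive choice of the observations does not alter
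the likelihood. The $\vartheta_t$ are therefore independent and Gaussian under
the posterior, with variances at least $v_t/(1+v_t\min\{N,M_t\})$.

The target $\Err_Z$ equals $0.01(1-N/K)\sum_t(t/N)^\alpha\vartheta_t$ plus
Gaussian noise that is independent of the $\vartheta_t$ and of everything
observed. Its posterior is Gaussian with variance at least $V/200^2$. Any
estimate thus misses by at least $\sqrt{V_0}/400$ with conditional probability at
least $0.6$. Since $0.6\cdot0.95-0.05>1/2$, some fixed draw in the class produces
such an error with probability at least $1/2$.
\end{proof}

\subsection{Completing the lower bounds}

\paragraph{The case $\alpha=1/2$ and $Q<4$.}
Take $q=1$, so that $v_t=1/t$ and $|\cT|=h:=\lfloor\log_2N\rfloor+1$. The largest
level alone gives $V\geq1/(3N)$. Also $\sum_tM_t/t\leq2B$, so Cauchy--Schwarz
gives $V\geq h^2/\{N(h+2B)\}$. As $Q<4$ implies $h\leq2(B+1)$, we obtain
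$V\geq c(1+\log^2N/B)/N$.

\paragraph{The case $\alpha=1/2$ and $Q\geq4$.}
Take $q=Q$. Then $\cT$ consists of the levels in $[Q/2,N]$, and
$|\cT|\geq B\log_2Q$. Follow the ratio $x=M_t/t$ along $t=1,2,4,\dots$. It starts
at zero. In passing from $t$ to $2t$ it is halved, and then increased by at most
one for each $\kappa_b\in[t,2t)$.

Consider the nonnegative potential $\log_2\max\{1,Qx/4\}$. Halving never raises
it, and lowers it by one when $x\geq8/Q$. Each of the at most $B$ increases
raises it by at most $\log_2(1+Q/4)\leq\log_2Q-1$. Hence at most $B(\log_2Q-1)$
levels have $M_t/t\geq8/Q$. At least $B$ levels in $\cT$ therefore have
$v_tM_t<8$, and $V\geq BQ/(9N)$. This completes part (a).

\paragraph{The case $\alpha>1/2$.}
Take $q=\log N$, and suppose that $B+1\leq\frac12\log_4\log N$ with $N$ large.
For $a=1,\dots,B+1$, choose a level $t_a$ such that $x_a=t_a/N$ lies in
$(\frac12N^{-4^{-a}},N^{-4^{-a}}]$. We have
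\[
N^{4^{-a}}\geq e^{\sqrt{\log N}}\geq\max\{8,qB\}.
\]
It follows that $x_a\leq1/(qB)$ and that the $B+1$ intervals $(x_a^3,x_a)$ are
disjoint. Also $v_{t_a}\leq q/(Nx_a^2)\leq4q/\sqrt N\leq2$, so $t_a\in\cT$.

One of the intervals contains none of the $B$ numbers $\kappa_b/N$. For that
interval, $M_{t_a}\leq BNx_a^3$ and so $v_{t_a}M_{t_a}\leq qBx_a\leq1$. Thus
$V\geq(\log N)/(2N)$, which proves part (b). \qed

\paragraph{A single holdout size.}
Let $\alpha=1/2$ and $B\leq N$, and suppose that all $\kappa_b$ equal $k$. Take
$q=\sqrt{N/B}$. If $k\geq q$, the level in $(q/2,q]$ has $M_t=0$. If $k<q$, the
largest level has $v_tM_t\leq2q^2B/N=2$. In either case
$V\geq(NB)^{-1/2}/3$, as claimed in Section \ref{sec:optimality}.

\section{Proof of Theorem \ref{thm:minimax_pois}}
\label{app:minimax_pois}

The upper bound follows from Theorem \ref{thm:poisson} and Proposition
\ref{prop:convex}(a), with $A=9$, $L=6$ and $n\leq m\leq9n$.

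For the lower bound, first take $g\equiv0$, and compare the constant mean vectors
with entries $2$ and $2+n^{-1/2}$. The two data distributions have
Kullback--Leibler divergence at most $1/2$, and the test errors differ by at
least $5\sqrt n$. Le Cam's two-point method gives $\cR_{\Pois}(n,B)\geq cn$ for
all $B$.

Let $\cT$ now be the set of levels in $[n^{2/3},n]$, and put
$H=|\cT|\asymp\log n$. It remains to prove the bound $cnH^2/B$ when
$B\leq c_0H^2$, for a small constant $c_0\leq1$.

\subsection{Small perturbations are convex penalized estimators}

The next lemma uses the standard construction for convex interpolation (see
Taylor et al., 2017).

\begin{lemma}
\label{lem:prox}
Let $G:\Z_+^n\to[0,1/16]^n$ be $(1/16)$-Lipschitz in Euclidean norm. Then
$g(y)=y/2+G(y)$ has the form \eqref{eq:prox} on $\Z_+^n$.
\end{lemma}

\begin{proof}
Let $c_y=\frac12\|g(y)\|_2^2-\|G(y)\|_2^2$, and define the closed convex function
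\[
\pen(v)=\sup_{y\in\Z_+^n}\{c_y+\langle y-g(y),v-g(y)\rangle\}.
\]
Write $g,G$ for values at $y$ and $g',G'$ for values at $y'$. Using $y-g=g-2G$,
\[
c_{y'}-c_y-\langle y-g,g'-g\rangle
=\tfrac12\|g'-g\|_2^2+\langle G,y'-y\rangle-\|G'-G\|_2^2.
\]
Because $\|y'-y\|_1\leq\|y'-y\|_2^2$, the right side is at least
\[
\Big\{\frac12\Big(\frac7{16}\Big)^2-\frac1{16}-\frac1{256}\Big\}\|y'-y\|_2^2
\geq0.
\]
Hence $\pen(g(y))=c_y$, and $y-g(y)$ is a subgradient of $\pen$ at $g(y)$. This
is the optimality condition for \eqref{eq:prox}.
\end{proof}

\subsection{Two priors}

For $t\in\cT$, let $\vartheta_t=1/(64\sqrt{Bt})$, so that
$\sum_t\vartheta_t\leq1/2$. For $h\in\{0,1\}$, define $\P_h$ as follows. Draw
$(X_i,s_i,u_i)\in\{\pm1\}^{\cT}\times\{\pm1\}\times\{\pm1\}$, independently over
$i$, with mass function proportional to
\[
e^{\mu(s,u)}\big(1+hu\langle\vartheta,x\rangle\big),
\qquad\text{where }\mu(s,u)=3^{1+(s+u)/2}.
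\]
Set $\mu_i=\mu(s_i,u_i)\in\{1,3,9\}$ and draw $Y$ from \eqref{eq:model}. The
joint mass function of $(X_i,s_i,u_i,Y_i)$ is then proportional to
\[
\big(1+hu\langle\vartheta,x\rangle\big)\,3^y\,3^{sy/2}\,3^{uy/2}/y!,
\]
with a normalizing constant that does not depend on $h$. Put
$\tau_y=(3^y-1)/(3^y+1)$, so that $\tau_0=0$ and $\tau_y\geq1/2$ for $y\geq1$.
The product form has three consequences.
\begin{enumerate}
\item[(i)] The law of $(s_i,u_i,Y_i)$ does not depend on $h$.
\item[(ii)] Given $Y_i=y$, the sign $s_i$ is independent of $(X_i,u_i)$, and both
$s_i$ and $u_i$ have mean $\tau_y$.
\item[(iii)] Given $s_i$ and $Y_i=y$, the vector $X_i$ has density
$1+h\tau_y\langle\vartheta,x\rangle$ with respect to the uniform law.
\end{enumerate}

Let $w_i=(4s_i-1)/8$ and $\bar w=\E[w_11\{Y_1\geq1\}]$. With $\epsilon=1/400$,
define
\[
D(y)=\sum_{i=1}^n\big(w_i1\{y_i\geq1\}-\bar w\big), \qquad
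G_i(y)=\epsilon1\{y_i=0\}\sum_{t\in\cT}\sqrt{t/n}\;\chi(D(y)/t)\,(1+X_{it}).
\]
The algorithm is $g(y)=y/2+G(y)$. The statistic $D$ detects how many coordinates
a refit has set to zero, and switches off level $t$ when there are too many. It
is built from $s$ alone, so by (ii) its values reveal nothing more about $X$ than
$Y$ does.

We check that $g$ is in the class. Since $\sum_t\sqrt{t/n}\leq3.5$, we have
$0\leq G_i\leq7\epsilon$. If $y$ and $y'$ differ in $d$ coordinates, then
$|D(y)-D(y')|\leq d$, and so
\[
\|G(y)-G(y')\|_2\leq7\epsilon\sqrt d+2\epsilon\sum_t\sqrt t\min\{1,d/t\}
\leq21\epsilon\sqrt d\leq\|y-y'\|_2/16.
\]
Thus Lemma \ref{lem:prox} applies, for every draw from either prior.

\subsection{The priors are hard to distinguish}

Fix a procedure. For an input $y$, let $T(y)=\{i:y_i=0<Y_i\}$. Let $\cE$ be the
event that $|D(Y)|\leq n^{2/3}$ and that every input $y$ used by the procedure
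satisfies
\begin{equation}
\label{eq:sensor}
D(Y)-D(y)\geq|T(y)|/8-n^{2/3}.
\end{equation}
By Hoeffding's inequality, the first requirement fails with probability at most
$2\exp(-2n^{1/3})$.

For the second, condition on $Y$, $X$ and the procedure's randomness. By (ii),
the $w_i$ are independent, with mean $-1/8$ if $Y_i=0$ and at least $1/8$
otherwise. For fixed $y$, the left side of \eqref{eq:sensor} is therefore a sum
of $n$ independent terms of range at most one, with total mean at least
$|T(y)|/8$. So \eqref{eq:sensor} fails with probability at most
$\exp(-2n^{1/3})$.

Under this conditioning, the answer to each input is determined by the value of
$D$ there, which has at most $17n$ possibilities. All inputs that the procedure
can use thus lie in a fixed set of size at most $B(17n)^B$. Since $B\leq H^2$, a
union bound gives $\P_h(\cE)\to1$ for both $h$, uniformly over procedures.

On $\cE$, if $y$ is an input and $\chi(D(y)/t)\neq0$, then
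$|T(y)|\leq8(2t+2n^{2/3})\leq32t$. Modify the answers by omitting all terms with
$32t<|T(y)|$. By induction over the refits, the original and modified runs agree
on $\cE$.

In the modified run, reveal at the outset $Y$, $s$, the procedure's randomness,
and all $X_i$ with $Y_i=0$. By (i) and (iii), these have the same joint law under
both priors. To answer an input $y$, it then suffices to reveal the bits $X_{it}$
with $i\in T(y)$ and $t\geq|T(y)|/32$.

Given everything revealed so far, a new bit $X_{it}$ has mean zero under $\P_0$.
Under $\P_1$, by (iii), it has mean
\[
\frac{\tau_{Y_i}\vartheta_t}{1+\tau_{Y_i}\sum_{t'}\vartheta_{t'}X_{it'}}
\in[0,2\vartheta_t],
\]
where the sum is over the bits of $X_i$ already revealed. The bit thus adds at
most $4\vartheta_t^2$ to the Kullback--Leibler divergence of $\P_1$ from $\P_0$.
One refit adds at most
\[
|T(y)|\sum_{t\geq|T(y)|/32}\frac4{64^2Bt}\leq\frac1{16B}.
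\]
By the chain rule, the total divergence is at most $1/16$. Now apply Pinsker's
inequality and $\P_h(\cE)\to1$. For large $n$, the two laws of the original
estimate $\hat E$ are within $1/4$ in total variation.

\subsection{The test errors are separated}

When $|D(Y)|\leq n^{2/3}$, all cutoffs equal one at $y=Y$. On this event
$\Err_Y(g)=\sum_i\zeta_i$, where
\[
\zeta_i=\mu_i+\big(Y_i/2+1\{Y_i=0\}\Gamma_i-\mu_i\big)^2, \qquad
\Gamma_i=\epsilon\sum_t\sqrt{t/n}\,(1+X_{it}).
\]
Under each prior the $\zeta_i$ are i.i.d.\ with variance at most $C$. Under
$\P_0$, the vector $X_i$ is uniform and independent of $(s_i,u_i,Y_i)$. Given
$Y_i=0$, the signs $s_i,u_i$ are independent and uniform, so $u_i$ has mean zero
and $u_i\mu_i$ has mean two. Therefore
\[
\E_1\zeta_i-\E_0\zeta_i=\E_0[u_i\langle\vartheta,X_i\rangle\zeta_i]
=-4\epsilon\,\P_0(Y_i=0)\sum_t\vartheta_t\sqrt{t/n}
=-\frac{c_1H}{\sqrt{Bn}},
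\]
where $c_1>0$ is universal because $\P_0(Y_i=0)=4/(e+2e^3+e^9)$.

The two centers $n\E_h\zeta_1$ are thus a distance $\delta=c_1H\sqrt{n/B}$ apart.
Take $c_0$ small and $n$ large. By Chebyshev's inequality, under each prior
$\Err_Y(g)$ is then within $\delta/4$ of its center with probability at least
$7/8$.

Consider the test that selects the center nearest to $\hat E$. By the total
variation bound, its two error probabilities sum to at least $3/4$. Hence
\[
\sum_{h=0}^1\P_h\big(|\hat E-\Err_Y(g)|\geq\delta/4\big)\geq\frac12.
\]
Under one of the priors the mean squared error is at least $\delta^2/64$. The
same then holds for some fixed pair $(\mu,g)$ in its support. Since
$\delta^2\asymp n\log^2n/B$, the proof is complete. \qed

\end{document}
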